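\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{itemsep=0mm,label=(\roman*)}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
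\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Strongly generic sets and the radical of $\ell^1(\beta\NN)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Assume $S$ is an infinite group or an infinite commutative cancellative semigroup, and let $\beta S$ be its semigroup of ultrafilters. We prove that the Banach algebra $\ell^1(\beta S)$ is not semisimple, and for countable $S$ we find its radical. The case $S = \NN$ solves a problem of Dales, Strauss, Zelenyuk and Zelenyuk.

In the first part we compare ultrafilters by the strongly generic sets they contain. We produce $2^{2^{|S|}}$ idempotents in the smallest ideal $K(\beta S)$ that act identically on $K(\beta S)$ by left multiplication. Their differences generate a non-zero ideal of square zero.

In the second part $S$ is countable. We show that the radical consists exactly of those $f \in \ell^1(K(\beta S))$ which satisfy $f * \delta_y = 0$ for all $y \in K(\beta S)$. In particular, the square of the radical is zero.
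\end{abstract}

\section{Introduction}

The addition of natural numbers extends to a semigroup operation on the space $\beta\NN$ of ultrafilters, and so gives rise to the Banach algebra $\ell^1(\beta\NN)$. Algebras of this kind were studied in the memoir \cite{DLS10}. The problem of determining the Jacobson radical of $\ell^1(\beta\NN)$, and more generally of $\ell^1(\beta S)$ for a countable commutative cancellative semigroup $S$, is the subject of the paper \cite{DSZZ13} by Dales, Strauss, Zelenyuk and Zelenyuk. They connect it with the structure of the smallest ideal $K(\beta\NN)$, but leave open whether the radical is zero. We know of no later solution. Here we show that the radical is non-zero and we describe it.

Our tool comes from model theory. A subset of a group $G$ is \emph{strongly generic} if every non-empty Boolean combination of its left translates is generic (syndetic). These sets were introduced by Newelski \cite{New12} and investigated in the thesis of Malinowski \cite{Mal23}; related ideas appear in \cite{BF97}. The point of view of \cite{Mal23} is that an ultrafilter $q$ is an endomorphism $d_q$ of the algebra of subsets of $G$, and that for $q \in K(\beta G)$ this endomorphism turns arbitrary sets into strongly generic ones. In the thesis this serves to compute Ellis groups. We use it to understand the relation $p \sim q$, which holds when the ultrafilters $p$ and $q$ contain the same strongly generic sets.

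It turns out that $p \sim q$ if and only if $py = qy$ for all $y \in K(\beta G)$. The question whether $\sim$ is equality is known as the Ellis problem. It was answered negatively by Glasner and Weiss \cite{GW83} for $G = \ZZ$, and by Glasner, Tsankov, Weiss and Zucker \cite{GTWZ21} for every infinite discrete group. However, an equivalent pair need not give an element of the radical (see Remark~\ref{rem:supp}). What is needed is an equivalent pair \emph{inside} the smallest ideal, and multiplying a given pair into that ideal may well merge its two members. The closest earlier result is due to Barto\v{s}ov\'a and Zucker \cite{BZ19} and concerns the Polish group $S_\infty$, whose universal minimal flow is known explicitly. They found such a pair in the smallest ideal of its Samuel compactification, as well as two minimal subflows whose idempotents together form a semigroup. We obtain both conclusions for all infinite discrete groups, with the largest possible number of subflows in place of two.

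The idea is to amplify a single equivalent pair. The operation $d_q$ provides strongly generic sets of arbitrarily sparse markers, and equivalent ultrafilters must agree about such a set. By planting patterns around the markers we pass to equivalent ultrafilters which send one point of the Bernoulli flow to two different fixed points. No left multiplication can merge them any more.

The main results are the following.
\begin{itemize}[label=--]
\item For every infinite group $G$ there are $2^{2^{|G|}}$ pairwise equivalent idempotents in $K(\beta G)$; see Theorem~\ref{thm:idem}.
\item If $S$ is an infinite group or an infinite commutative cancellative semigroup, then none of the algebras $\ell^1(\beta S)$, $\ell^1(\beta S \setminus S)$, $\ell^1(K(\beta S))$ is semisimple; see Theorem~\ref{thm:nss}.
\item If moreover $S$ is countable, these three algebras have the same radical, namely
\[
\{ f \in \ell^1(K(\beta S)) : f * \delta_y = 0 \text{ for all } y \in K(\beta S) \};
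\]
see Theorem~\ref{thm:rad}.
\item For countable $G$ the mirror image of $\sim$ is trivial on $K(\beta G)$: if $p, q \in K(\beta G)$ and $xp = xq$ for all $x \in K(\beta G)$, then $p = q$; see Corollary~\ref{cor:left}.
\end{itemize}

Section 2 collects the known facts that we use. Section 3 deals with the relation $\sim$ and proves that the radical is non-zero. Section 4 is devoted to the description of the radical and ends with two questions.

\section{Preliminaries}

Throughout the paper $G$ is an infinite discrete group with identity $e$, and $\kappa = |G|$.

\subsection{The semigroup of ultrafilters}

Our reference for this subsection is \cite{HS12}. We regard $G$ as a dense subset of $\beta G$. A property holds for \emph{$p$-almost all} $g$ if the set of $g \in G$ satisfying it belongs to the ultrafilter $p$.

A \emph{flow} is a compact Hausdorff space $X$ with an action of $G$ by homeomorphisms. For $p \in \beta G$ and $x \in X$ we put $px = \lim_{g \to p} gx$, which is continuous in $p$. Taking $X = \beta G$ we get the semigroup operation of $\beta G$, and then $(pq)x = p(qx)$ in every flow. If $A$ is a compact Hausdorff space, then $A^G$ is a flow under the action $(gx)(h) = x(hg)$.

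\begin{fact}[{\cite[Chapters 1--4]{HS12}, \cite{Ell60}}] \label{fact:K} \leavevmode
\begin{enumerate}
\item $\beta G$ has a smallest ideal $K = K(\beta G)$. It is disjoint from $G$ and it is the disjoint union of the minimal left ideals. These are closed, and each of them is a copy of the universal minimal flow of $G$. Every left ideal contains a minimal one.
\item Assume $L$ is a minimal left ideal. Then $Lp$ is a minimal left ideal for each $p \in \beta G$. For $m \in L$ the map $y \mapsto ym$ is an automorphism of the flow $L$, and it is the identity if $m$ is an idempotent.
\item If $L$ is a minimal left ideal and $x \in K$, then $x \beta G \cap L$ is a group. Its identity element $v$ satisfies $vx = x$.
\item The action of $G$ on $\beta G$ is free.
\end{enumerate}
\end{fact}

In order to treat groups and semigroups together, we fix a subsemigroup $S \subseteq G$ which is \emph{thick}, meaning that for every finite $F \subseteq G$ there is $g \in G$ with $Fg \subseteq S$. For instance, we may take $S = G$. Also, any infinite commutative cancellative semigroup is thick in its group of fractions, the main example being $\NN \subseteq \ZZ$. We identify $\beta S$ with the closure of $S$ in $\beta G$ and let
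\[
I = \{ p \in \beta G : Gp \subseteq \beta S \}.
\]
By thickness and compactness $I$ is non-empty. It is a closed left ideal of $\beta G$ contained in $\beta S$, so it contains a minimal left ideal of $\beta G$. Consequently $K(\beta S) = K \cap \beta S$, by \cite[Theorem 1.65]{HS12}.

From now on $T$ stands for any of the three semigroups
\[
\beta S, \qquad S^* = \beta S \setminus S, \qquad K(\beta S).
\]
In each case $K \cap T = K(\beta S) \supseteq K \cap I$.

\subsection{Image algebras}

For $q \in \beta G$ and $B \subseteq G$ let
\[
d_q B = \{ g \in G : g^{-1} B \in q \}.
\]
The map $d_q : \cP(G) \to \cP(G)$ preserves Boolean operations and left translations, and
\begin{equation} \label{eq:d}
B \in pq \iff d_q B \in p.
\end{equation}
A set $B \subseteq G$ is \emph{generic} if $FB = G$ for some finite $F \subseteq G$. A Boolean subalgebra of $\cP(G)$ closed under left translation is \emph{generic} if all its non-empty members are generic. A set is \emph{strongly generic} if it belongs to some generic algebra. The algebras $d_y[\cP(G)]$ with $y \in K$ are called \emph{image algebras}.

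\begin{fact}[{Newelski; see \cite[Subsection 2.4]{Mal23}}] \label{fact:im}
The maximal generic algebras of subsets of $G$ are exactly the image algebras. Hence a set is strongly generic if and only if it equals $d_y B$ for some $y \in K$ and $B \subseteq G$.
\end{fact}

\subsection{Semigroup algebras}

For a semigroup $R$, the complex Banach space $\ell^1(R)$ is a Banach algebra under the product determined by $\delta_p * \delta_q = \delta_{pq}$. If $R' \subseteq R$, we view $\ell^1(R')$ as a subspace of $\ell^1(R)$. An element $f$ is \emph{quasinilpotent} if $\|f^n\|^{1/n} \to 0$. An algebra is \emph{semisimple} if its Jacobson radical, denoted by $\rad$, is zero.

\begin{fact}[see \cite{Dal00}] \label{fact:rad} \leavevmode
\begin{enumerate}
\item The radical of a Banach algebra is an ideal. It consists of quasinilpotent elements and contains every ideal of square zero.
\item Assume $H$ is a group and $0 \neq \psi \in \ell^1(H)$. Let $\psi^*(h) = \overline{\psi(h^{-1})}$. Then $\psi^* * \psi$ is not quasinilpotent.
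\end{enumerate}
\end{fact}

Item (ii) holds because the left regular representation $\lambda$ of $\ell^1(H)$ is a faithful contractive $*$-representation, so that $\|(\psi^* * \psi)^n\| \ge \|\lambda(\psi)\|^{2n}$.

\section{Ultrafilters with the same strongly generic sets}

In this section we show that the smallest ideal contains very many ultrafilters which strongly generic sets cannot tell apart. We then deduce that $\ell^1(T)$ is not semisimple.

\subsection{Basic properties}

\begin{definition}
Ultrafilters $p, q \in \beta G$ are \emph{equivalent}, written $p \sim q$, if they contain the same strongly generic sets.
\end{definition}

The next lemma is essentially known; compare \cite[Section 4]{BZ19}.

\begin{lemma} \label{lem:sim}
Assume $p, q \in \beta G$ and $L$ is a minimal left ideal. The following are equivalent:
\begin{enumerate}
\item $p \sim q$;
\item $py = qy$ for all $y \in K$;
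\item $py = qy$ for all $y \in L$.
\end{enumerate}
Moreover, $\sim$ is closed in $\beta G \times \beta G$, and $p \sim q$ implies $rp \sim rq$ and $pr \sim qr$ for every $r \in \beta G$.
\end{lemma}

\begin{proof}
By (\ref{eq:d}), the equality $py = qy$ says that $p$ and $q$ contain the same sets from $d_y[\cP(G)]$. So the equivalence of (i) and (ii) follows from Fact~\ref{fact:im}. Clearly (ii) implies (iii). Conversely, by Fact~\ref{fact:K} (iii) any $y \in K$ satisfies $y = vy$ for some $v \in L$, so (iii) gives $py = pvy = qvy = qy$. The last sentence follows from (ii), since $p \mapsto py$ is continuous and $K$ is an ideal.
\end{proof}

By (iii), the quotient $\beta G/{\sim}$ is the enveloping semigroup of the universal minimal flow. Thus the solution of the Ellis problem can be stated as follows. This is the only deep result that we rely on.

\begin{fact}[\cite{GW83} for $G = \ZZ$, \cite{GTWZ21} in general] \label{fact:gtwz}
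There are $p \neq q$ in $\beta G$ such that $p \sim q$.
\end{fact}

Given a finite non-empty $F \subseteq G$, call $D \subseteq G$ \emph{$F$-separated} if the sets $Fs$, $s \in D$, are pairwise disjoint. Equivalently, $D \cap cD = \varnothing$ for all $c \in F^{-1}F \setminus \{e\}$.

\begin{lemma} \label{lem:mark}
For each finite non-empty $F \subseteq G$ there is a strongly generic $F$-separated set $D$ such that $F^{-1}FD = G$.
\end{lemma}

\begin{proof}
Let $D_0$ be a maximal $F$-separated set, so that $F^{-1}FD_0 = G$. Take any $y \in K$ and put $D = d_y D_0$. This set is strongly generic by Fact~\ref{fact:im}. The other two requirements are Boolean equations between finitely many left translates, so $d_y$ preserves them.
\end{proof}

\begin{lemma} \label{lem:plant}
Assume $p_1, \ldots, p_n \in \beta G$ are distinct and pairwise equivalent. Let $A$ be a compact Hausdorff space, $x_1, \ldots, x_n \in A^G$ and let $F \subseteq G$ be finite and non-empty. Then there are $g \in G$ and $x \in A^G$ such that
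\[
(g p_i x) \restriction F = x_i \restriction F \quad \text{for } i = 1, \ldots, n.
\]
\end{lemma}

\begin{proof}
Take $D$ as in Lemma~\ref{lem:mark}. Some left translate of $D$ belongs to $p_1$, so $D \in gp_1$ for some $g \in G$. Since $D$ is strongly generic and $gp_i \sim gp_1$, we have $D \in gp_i$ for every $i$. The ultrafilters $gp_i$ are distinct, hence there is a partition $D = D_1 \cup \ldots \cup D_n$ with $D_i \in gp_i$. As $D$ is $F$-separated, we can find $x \in A^G$ such that
\[
x(hs) = x_i(h) \quad \text{for } h \in F, \ s \in D_i, \ i = 1, \ldots, n.
\]
Then $sx$ agrees with $x_i$ on $F$ whenever $s \in D_i$. It remains to pass to the limit along $gp_i$.
\end{proof}

\subsection{Large equivalence classes}

The point $x$ in Lemma~\ref{lem:plant} depends on $F$. In order to let $F$ grow, we will replace it with a single point that serves for all $F$.

\begin{definition}
Assume $A$ is a non-empty compact Hausdorff space. A point $\omega \in A^G$ is \emph{universal} if $I\omega = A^G$.
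\end{definition}

\begin{lemma} \label{lem:univ}
If $A$ has a dense subset $A_0$ of cardinality at most $\kappa$, then $A^G$ has a universal point.
\end{lemma}

\begin{proof}
First note that if $F \subseteq G$ is finite and $X \subseteq G$ has cardinality less than $\kappa$, then $Fg \subseteq S \setminus X$ for some $g \in G$. Indeed, pick $h \notin F^{-1}XX^{-1}F$ and then $g$ with $(F \cup Fh)g \subseteq S$. By the choice of $h$, the sets $Fg$ and $Fhg$ cannot both meet $X$.

Let $(\sigma_\xi)_{\xi < \kappa}$ list all functions $\sigma_\xi : F_\xi \to A_0$ with $F_\xi \subseteq G$ finite. By the previous paragraph, we can recursively choose $g_\xi \in G$ so that the sets $F_\xi g_\xi$ are pairwise disjoint and contained in $S$. Take $\omega \in A^G$ satisfying $\omega(hg_\xi) = \sigma_\xi(h)$ for $\xi < \kappa$ and $h \in F_\xi$.

Fix $x \in A^G$. For every closed neighbourhood $W$ of $x$ and every finite $F \subseteq G$, the closed set
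\[
\{ p \in \beta G : p\omega \in W \text{ and } Fp \subseteq \beta S \}
\]
contains some $g_\xi$. These sets have the finite intersection property, and any $p$ in their intersection satisfies $p \in I$ and $p\omega = x$.
\end{proof}

\begin{lemma} \label{lem:tuple}
Assume some equivalence class has at least $n$ elements and $\omega \in A^G$ is universal. Then for any $x_1, \ldots, x_n \in A^G$ there are pairwise equivalent $q_1, \ldots, q_n \in I$ such that $q_i \omega = x_i$ for each $i$.
\end{lemma}

\begin{proof}
Let $p_1, \ldots, p_n$ be distinct and pairwise equivalent. Given a finite non-empty $F \subseteq G$, take $g$ and $x$ from Lemma~\ref{lem:plant} and choose $r \in I$ with $r\omega = x$. The ultrafilters $q_i^F = g p_i r$ belong to $I$, they are pairwise equivalent by Lemma~\ref{lem:sim}, and $q_i^F \omega$ agrees with $x_i$ on $F$. Let $(q_1, \ldots, q_n)$ be a cluster point of the net $(q_1^F, \ldots, q_n^F)$ as $F$ increases to $G$. Since $I$ and $\sim$ are closed, it is as required.
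\end{proof}

\begin{lemma} \label{lem:double}
For every $n \in \NN$ some equivalence class has at least $n$ elements.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:gtwz} this holds for $n = 2$, so it suffices to pass from $n \ge 2$ to $2n$. Let $p_1, \ldots, p_n$ be distinct and pairwise equivalent, and take a partition $G = P_1 \cup \ldots \cup P_n$ with $P_i \in p_i$. Put $A = \{1, \ldots, n\} \times \{0, 1\}$ and define $x_0, x_1 \in A^G$ by $x_j(g) = (i, j)$ for $g \in P_i$. Let $\omega \in A^G$ be universal. By Lemma~\ref{lem:tuple} there are $q_0 \sim q_1$ with $q_j \omega = x_j$. The products $p_i q_j$ are pairwise equivalent by Lemma~\ref{lem:sim}. They are distinct because $(p_i q_j \omega)(e) = (i, j)$.
\end{proof}

\begin{proposition} \label{prop:class}
Assume $\omega \in A^G$ is universal. There is a family $(p_x)_{x \in A^G}$ of pairwise equivalent elements of $I$ such that $p_x \omega = x$ for every $x \in A^G$.
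\end{proposition}

\begin{proof}
The conditions $p_x \sim p_{x'}$ and $p_x \omega = x$ define closed subsets of the compact space $I^{A^G}$. Any finitely many of them can be satisfied, by Lemmas~\ref{lem:tuple} and~\ref{lem:double}.
\end{proof}

\begin{theorem} \label{thm:idem}
There are a set $A$ of cardinality $2^{2^\kappa}$, distinct minimal left ideals $L_a \subseteq I$ for $a \in A$, and pairwise equivalent idempotents $u_a \in L_a$. Moreover, the set of all idempotents in $\bigcup_{a \in A} L_a$ is a semigroup.
\end{theorem}

\begin{proof}
Let $A = \{0, 1\}^{2^\kappa}$. By the Hewitt--Marczewski--Pondiczery theorem \cite[Theorem 2.3.15]{Eng89}, this space has a dense subset of cardinality at most $\kappa$. So there is a universal point $\omega \in A^G$, and we can take $(p_x)$ as in Proposition~\ref{prop:class}. For $a \in A$ let $\tilde{a} \in A^G$ be the constant function with value $a$. Fix $u \in K$ and put
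\[
z_a = u p_{\tilde{a}} \in K \cap I, \qquad L_a = \beta G z_a.
\]
The elements $z_a$ are pairwise equivalent. Since $\tilde{a}$ is a fixed point of the flow $A^G$, every element of $L_a$ sends $\omega$ to $\tilde{a}$. Therefore the minimal left ideals $L_a$ are distinct.

Now let $v \in L_a$ and $v' \in L_b$ be idempotents. Write $v = sz_a$ with $s \in \beta G$ and let $z = sz_b \in L_b$, so that $z \sim v$. By Lemma~\ref{lem:sim} and Fact~\ref{fact:K} (ii),
\[
vv' = zv' = z \qquad \text{and} \qquad zz = vz = vvv' = z.
\]
Thus $vv'$ is an idempotent of $L_b$ equivalent to $v$. This proves the last assertion. Keeping $v$ fixed and choosing an idempotent $v_b \in L_b$ for each $b \in A$, we also get the required elements $u_b = vv_b$.
\end{proof}

\subsection{An ideal of square zero}

Define
\[
\cN = \{ f \in \ell^1(K) : f * \delta_y = 0 \text{ for all } y \in K \}.
\]

\begin{remark} \label{rem:N}
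Since $K$ is an ideal of $\beta G$, the set $\cN$ is a closed two-sided ideal of $\ell^1(\beta G)$. We have $\cN * \ell^1(K) = 0$, so in particular $\cN * \cN = 0$. As in Lemma~\ref{lem:sim}, it is enough to test the condition $f * \delta_y = 0$ for $y$ in a single minimal left ideal. Choosing that ideal inside $I$, we get
\[
\cN \cap \ell^1(T) = \{ f \in \ell^1(K(\beta S)) : f * \delta_y = 0 \text{ for all } y \in K(\beta S) \}.
\]
\end{remark}

\begin{theorem} \label{thm:nss}
The algebra $\ell^1(T)$ is not semisimple. Its radical contains $\cN \cap \ell^1(T)$, which has $2^{2^\kappa}$ linearly independent elements.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:N}, $\cN \cap \ell^1(T)$ is an ideal of $\ell^1(T)$ of square zero, so it lies in the radical. The idempotents $u_a$ from Theorem~\ref{thm:idem} belong to $K \cap I \subseteq T$, and $u_a y = u_b y$ for all $a, b \in A$ and $y \in K$. Hence $\delta_{u_a} - \delta_{u_b} \in \cN \cap \ell^1(T)$. For a fixed $b$ and $a \neq b$ these elements are linearly independent.
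\end{proof}

\begin{corollary}
There are distinct idempotents $p, q \in K(\beta\NN)$ such that $p + y = q + y$ for all $y \in K(\beta\NN)$. None of $\ell^1(\beta\NN)$, $\ell^1(\NN^*)$, $\ell^1(K(\beta\NN))$ is semisimple. \qed
\end{corollary}

\section{The radical in the countable case}

In this section $G$ is countable, and we fix finite sets $F_1 \subseteq F_2 \subseteq \ldots$ with $e \in F_1$ and $\bigcup_n F_n = G$. We are going to prove that the inclusion in Theorem~\ref{thm:nss} is an equality.

\begin{theorem} \label{thm:rad}
Assume $G$ is countable. Then
\[
\rad \ell^1(T) = \{ f \in \ell^1(K(\beta S)) : f * \delta_y = 0 \text{ for all } y \in K(\beta S) \}.
\]
In particular, the square of the radical is zero.
\end{theorem}

The proof has two steps. First we show that elements of the radical are supported on $K$. Then we show that left multiplication by a suitable element of $K$ separates finitely many given points of a minimal left ideal.

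\subsection{Points outside the smallest ideal}

The technique of this subsection, multiplying by a very sparse ultrafilter, is the standard way to obtain right cancellable elements \cite[Chapters 6 and 8]{HS12}. A reduction to the smallest ideal is also the approach of \cite{DSZZ13}, and we claim no novelty for this step when $G$ is abelian. We give a full proof, which covers all countable groups.

Let $\Delta \le G$ be the subgroup of elements with finite conjugacy class. For $p \in \beta G$ and $h \in \Delta$, the element $ghg^{-1}$ has the same value for $p$-almost all $g$. Denoting this value by $\alpha_p(h)$, we have
\[
ph = \alpha_p(h) p.
\]
The map $\alpha_p$ is an injective endomorphism of $\Delta$ sending each conjugacy class of $G$ contained in $\Delta$ into itself, so it is an automorphism. It follows that $p\Delta = \Delta p$. By freeness, $\alpha_{pq} = \alpha_p \circ \alpha_q$.

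\begin{lemma} \label{lem:conj}
Assume $w \in K$, $h \in G \setminus \Delta$ and $c \in G$. Then $ghg^{-1} \neq c$ for $w$-almost all $g$.
\end{lemma}

\begin{proof}
Suppose that $X = \{ g : ghg^{-1} = c \}$ belongs to $w$. Then $e \in d_w X$, so $d_w X$ is generic by Fact~\ref{fact:im}. If $g \in d_w X$, then $X \cap g^{-1}X \neq \varnothing$, so $g \in XX^{-1}$. But $XX^{-1}$ is contained in the centralizer of $c$. Hence this centralizer has finite index. Thus $c \in \Delta$ and so $h \in \Delta$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:sparse}
Assume $P \subseteq \beta G \setminus K$ is countable and $p_0 \in P$. There is a non-principal $t \in I$ such that $\alpha_{tp_0} = \id$ and for all $s, s' \in \beta G$ and $p \in P$:
\begin{enumerate}
\item if $stp_0 = s'tp_0$, then $s = s'$;
\item if $stp = s'tp_0$, then $p \in \Delta p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
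Write $P = \{p_0, p_1, \ldots\}$, allowing repetitions. Take a minimal left ideal $L \subseteq I$. The minimal left ideal $Lp_0$ contains an idempotent $wp_0$ with $w \in L$. An idempotent automorphism is the identity, so $\alpha_{wp_0} = \id$. The minimal left ideals $L_j = \beta G w p_j$ are closed and disjoint from $P$. Hence for each $n \ge 1$ there is a clopen $V_n \subseteq \beta G$ containing $p_0, \ldots, p_n$ and disjoint from $L_0 \cup \ldots \cup L_n$.

We recursively choose distinct $t_1, t_2, \ldots \in G$ such that:
\begin{enumerate}[label=(\alph*)]
\item $F_n t_n \subseteq S$;
\item $F_n t_n p_j \cap F_m t_m V_m = \varnothing$ whenever $j \le m < n$;
\item $t_n h t_n^{-1} = \alpha_w(h)$ for $h \in F_n \cap \Delta$;
\item $t_n h t_n^{-1} \notin F_n^{-1} F_n$ for $h \in F_n \setminus \Delta$.
\end{enumerate}
At stage $n$, each of these conditions holds for $w$-almost all choices of $t_n$. For (a) this is because $w \in I$. For (b) it is because $F_n w p_j \subseteq L_j$ and the invariant set $L_j$ is disjoint from the clopen set $F_m t_m V_m$. For (c) we use the definition of $\alpha_w$, and for (d) Lemma~\ref{lem:conj}. Since $w$ is non-principal, we can also avoid the earlier terms.

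Let $t$ be a cluster point of the sequence $(t_n)$. It is non-principal, it belongs to $I$ by (a), and $\alpha_t = \alpha_w$ by (c). So $\alpha_{tp_0} = \alpha_{wp_0} = \id$.

Fix $j$. Choose $n_0 \ge \max\{j, 1\}$ so large that if $p_j = hp_0$ for some (necessarily unique) $h \in G$, then $h \in F_{n_0}$. For $n \ge n_0$, by (b) the finite set $X_n = F_n t_n \{p_0, p_j\}$ is contained in
\[
F_n t_n V_n \setminus \bigcup_{n_0 \le m < n} F_m t_m V_m,
\]
and these clopen sets are pairwise disjoint. Therefore the sets $X_n$ are pairwise disjoint, and the points of $X = \bigcup_{n \ge n_0} X_n$ have pairwise disjoint clopen neighbourhoods. Such neighbourhoods correspond to pairwise disjoint subsets of $G$, so disjoint subsets of $X$ have disjoint closures in $\beta G$.

For $B \subseteq G$ and $p \in \{p_0, p_j\}$ let
\[
Y(B, p) = \{ g t_n p : n \ge n_0, \ g \in B \cap F_n \} \subseteq X.
\]
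For $g \in B$ we have $gtp \in \cl Y(B, p)$. Hence $stp \in \cl Y(B, p)$ whenever $B \in s$.

(i) If $s \neq s'$, take disjoint $B \in s$ and $B' \in s'$. The sets $Y(B, p_0)$ and $Y(B', p_0)$ are disjoint, by freeness and the disjointness of the sets $X_n$. So $stp_0 \neq s'tp_0$.

(ii) If $stp_j = s'tp_0$, then $Y(G, p_j)$ meets $Y(G, p_0)$. Thus $g t_n p_j = g' t_n p_0$ for some $n \ge n_0$ and $g, g' \in F_n$. This means that $p_j = hp_0$, where $t_n h t_n^{-1} = g^{-1} g'$. Since $h \in F_n$, condition (d) gives $h \in \Delta$.
\end{proof}

\begin{proposition} \label{prop:supp}
If $f \in \rad \ell^1(T)$, then $\supp f \subseteq K$.
\end{proposition}

\begin{proof}
There is nothing to prove for $T = K(\beta S)$, so let $T \supseteq S^*$. Assume for contradiction that $P = \supp f \setminus K$ contains a point $p_0$. Take $t$ as in Lemma~\ref{lem:sparse} and put $q = tp_0$. Then $q$ commutes with every element of $\Delta$ and can be cancelled on the right. In particular, $q^n \notin K$ for each $n$. Indeed, otherwise $vq^n = q^n$ for some $v \in K$, and cancelling gives $v = e$, which is impossible.

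\begin{claim*}
If $r_1, \ldots, r_n \in \supp f$ and $tr_1 tr_2 \cdots tr_n \in \Delta q^n$, then $r_1, \ldots, r_n \in \Delta p_0$.
\end{claim*}

\noindent\emph{Proof of Claim.}
We use induction on $n$. The set $\Delta q^n$ is disjoint from the ideal $K$, so every $r_i$ belongs to $P$. Let $s = tr_1 \cdots tr_{n-1}$, with $s = e$ if $n = 1$. Then $str_n = hq^{n-1}tp_0$ for some $h \in \Delta$, so $r_n \in \Delta p_0$ by Lemma~\ref{lem:sparse} (ii). It follows that $str_n = h'sq$ for some $h' \in \Delta$. Cancelling $q$, we get $s \in \Delta q^{n-1}$, and the induction hypothesis applies. \qed

\medskip

Write $f = \varphi * \delta_{p_0} + f'$, where $0 \neq \varphi \in \ell^1(\Delta)$ and $f'$ vanishes on $\Delta p_0$. We have $\delta_t * \varphi = \psi * \delta_t$ for $\psi = \varphi \circ \alpha_t^{-1} \neq 0$. The element $a = \psi^* * \delta_t$ is supported on $Gt \subseteq S^*$, so $a * f \in \rad \ell^1(T)$. Moreover,
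\[
a * f = \psi^* * \psi * \delta_q + a * f'.
\]
Expand the $n$-th power of the right hand side. The term without $f'$ equals $(\psi^* * \psi)^n * \delta_{q^n}$. Every other term is supported on the union of the sets $\Delta tr_1 \cdots tr_n$, where $r_i \in \supp f$ and at least one $r_i$ lies outside $\Delta p_0$. By the claim, those terms vanish on $\Delta q^n$. Hence
\[
\|(a * f)^n\| \ge \|(\psi^* * \psi)^n\| \quad \text{for all } n.
\]
By Fact~\ref{fact:rad} (ii), $a * f$ is not quasinilpotent, which contradicts Fact~\ref{fact:rad} (i).
\end{proof}

\subsection{Points in a minimal left ideal}

Fix a minimal left ideal $L$ of $\beta G$. Our goal is the following statement.

\begin{proposition} \label{prop:sep}
Assume $m_0, \ldots, m_k \in L$ are distinct. Then there is $x \in K \cap I$ such that $xm_i \neq xm_0$ for $i = 1, \ldots, k$.
\end{proposition}

We will build a continuous function on $L$ that takes different values at $gm_0$ and $gm_i$ for all $g$ in a thick set. It comes from an infinite sum of corrections. This sum need not converge near any point, but its increments along orbits do, and that is enough because an image algebra is a retract of $\cP(G)$. The corrections are modelled on the usual construction of cocycles as limits of coboundaries. To carry it out for an arbitrary countable group, we collapse larger and larger finite pieces of orbits, as in the generic hyperfiniteness argument of \cite{SWW86}.

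\begin{definition}
A \emph{local translation} is a map $r : L \to L$ of the form $r(y) = \gamma(y)y$, where $\gamma : L \to G$ is locally constant (and so has finite range).
\end{definition}

\begin{lemma} \label{lem:loc} \leavevmode
\begin{enumerate}
\item Local translations are continuous and closed under composition.
\item If $r$ is a local translation and $r(gm) = r(m)$, then $r(gy) = r(y)$ for all $y$ in a neighbourhood of $m$.
\item For every finite $X \subseteq L$ there is a local translation identifying any two points of $X$ that lie in the same orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is clear. In (ii), freeness gives $\gamma(gm)g = \gamma(m)$, and this equality persists near $m$. For (iii), choose a base point in each orbit meeting $X$ and pairwise disjoint clopen neighbourhoods of the points of $X$. On the neighbourhood of $z \in X$ translate by the element that carries $z$ to the base point of its orbit, and elsewhere use the identity.
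\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
We may assume that $k \ge 1$. Fix $w \in K \cap I$ and let
\[
J = \{ i \in \{1, \ldots, k\} : wm_i = wm_0 \}.
\]
Take a clopen $C \subseteq L$ containing $wm_0$ and no $wm_i$ with $i \in \{1, \ldots, k\} \setminus J$. Write $\chi_C$ for its characteristic function and put $Z = \ZZ/(k+1)\ZZ$.

We construct local translations $r_n$, elements $g_n \in G$ and continuous functions $b_n : L \to Z$ for $n \ge 1$, starting with $r_1 = \id$. Suppose that $r_n$ and $b_1, \ldots, b_{n-1}$ are defined. Choose $g_n$ so that:
\begin{enumerate}[label=(\alph*)]
\item $F_n g_n \subseteq S$;
\item $\chi_C(hg_n m_j) = \chi_C(hwm_j)$ for $h \in F_n$ and $0 \le j \le k$;
\item $b_l(hg_n m_i) = b_l(hg_n m_0)$ for $h \in F_n$, $i \in J$ and $l < n$;
\item the set $r_n[F_n g_n m_0]$ is disjoint from
\[
\{ r_n(m_0), \ldots, r_n(m_k) \} \cup \bigcup_{i \in J} r_n[F_n g_n m_i].
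\]
\end{enumerate}
We check that $w$-almost every $g \in G$ can serve as $g_n$. For (a) this holds since $w \in I$, and for (b) and (c) by continuity. If (d) fails for $g$, then for some $c$ in a fixed finite subset of $G$ we have $m_j = cgm_0$ for some $j$, or $gm_i = cgm_0$ for some $i \in J$. By freeness, the first alternative occurs for finitely many $g$ only. If the second one occurred for $w$-almost all $g$, then it would do so with fixed $c$ and $i$, giving $wm_0 = wm_i = cwm_0$. Then $c = e$ and $m_i = m_0$, which is false.

By (d) and the zero-dimensionality of $L$, there is a continuous $b : L \to Z$ equal to $n \bmod (k+1)$ on the first finite set in (d) and to $0$ on the second. Let $b_n = b \circ r_n$. Next put $E_n = F_n \cup F_n g_n$. By Lemma~\ref{lem:loc} (iii) there is a local translation $s$ such that $r_{n+1} = s \circ r_n$ satisfies
\[
r_{n+1}(gm_j) = r_{n+1}(m_j) \quad \text{for } g \in E_n, \ 0 \le j \le k.
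\]
This completes stage $n$.

By Lemma~\ref{lem:loc} (ii), there is an open set $O_n \subseteq L$ containing $m_0, \ldots, m_k$ such that $r_{n+1}(gy) = r_{n+1}(y)$ for $g \in E_n$ and $y \in O_n$. Every $b_l$ with $l > n$ factors through $r_{n+1}$, so
\begin{equation} \label{eq:inv}
b_l(gy) = b_l(y) \quad \text{for } l > n, \ g \in E_n, \ y \in O_n.
\end{equation}
Also $b_l(m_j) = 0$ for all $l$ and $j$. Hence $b_l(gm_j) = 0$ when $l > n$ and $g \in E_n$. In particular, each sum $\sum_l b_l(gm_j)$ has only finitely many non-zero terms.

\begin{claim*}
There is a continuous $\varphi : L \to Z$ such that
\[
\varphi(gm_j) = \varphi(m_j) + \sum_{l} b_l(gm_j) \quad \text{for } g \in G, \ 0 \le j \le k.
\]
\end{claim*}

\noindent\emph{Proof of Claim.}
Let $\eta : \beta G \to Z$ be the continuous extension of the function $h \mapsto \sum_l b_l(hm_0)$ on $G$. Fix $g \in G$ and $n$ with $g \in E_n$. By (\ref{eq:inv}), the equality
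\begin{equation} \label{eq:cob}
\eta(gp) - \eta(p) = \sum_{l \le n} \big( b_l(gpm_0) - b_l(pm_0) \big)
\end{equation}
holds for all $p \in G$ with $pm_0 \in O_n$. Both sides are continuous in $p \in \beta G$, and $G$ is dense. So (\ref{eq:cob}) holds on the whole open set $\{ p \in \beta G : pm_0 \in O_n \}$. Let $\theta : L \to L$ be the inverse of the flow automorphism $y \mapsto ym_0$ and put $\varphi = \eta \circ \theta$. For $p = \theta(m_j)$ we have $pm_0 = m_j \in O_n$ and $gp = \theta(gm_j)$, so (\ref{eq:cob}) becomes the required formula. \qed

\medskip

Let $g \in F_n g_n$ and $i \in J$, and compare the sums for $gm_0$ and $gm_i$. The terms with $l < n$ agree by (c), those with $l > n$ vanish, and $b_n(gm_0) - b_n(gm_i) = n$. Therefore
\[
\varphi(gm_0) - \varphi(gm_i) = \varphi(m_0) - \varphi(m_i) + n \quad \text{in } Z.
\]
Since $|J| < |Z|$, there is a residue class $a \in Z$ such that the right hand side is non-zero for all $i \in J$ whenever $n \in a$. Let $z \in \beta G$ be a cluster point of the subsequence $(g_n)_{n \in a}$. Then $z \in I$ by (a), and for every $v \in G$ we have
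\[
\varphi(vzm_0) \neq \varphi(vzm_i) \ \text{ for } i \in J, \qquad \chi_C(vzm_j) = \chi_C(vwm_j) \ \text{ for } 0 \le j \le k.
\]
By continuity, the same is true for every $v \in \beta G$. Take $v \in K$ with $vw = w$ and put $x = vz \in K \cap I$. Then $xm_i$ is distinguished from $xm_0$ by $\varphi$ when $i \in J$, and by $\chi_C$ when $i \notin J$.
\end{proof}

\begin{corollary} \label{cor:left}
If $p, q \in K(\beta S)$ and $xp = xq$ for all $x \in K(\beta S)$, then $p = q$.
\end{corollary}

\begin{proof}
The minimal left ideals $\beta G p$ and $\beta G q$ intersect, so they are equal. Now apply Proposition~\ref{prop:sep}.
\end{proof}

\subsection{Description of the radical}

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
In view of Theorem~\ref{thm:nss} and Remark~\ref{rem:N}, it suffices to show that every $f \in \rad \ell^1(T)$ belongs to $\cN$. By Proposition~\ref{prop:supp}, we have $f \in \ell^1(K)$. Fix a minimal left ideal $L \subseteq I$ and $y \in L$. It remains to prove that $f_1 = f * \delta_y$ is zero.

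Suppose that $f_1(m_0) \neq 0$ for some $m_0$. As $f_1$ is supported on $L$, there are $m_1, \ldots, m_k$ such that $m_0, \ldots, m_k$ are distinct points of $L$ and
\[
\sum_{m \notin \{m_0, \ldots, m_k\}} |f_1(m)| < |f_1(m_0)|.
\]
Take $x \in K \cap I$ as in Proposition~\ref{prop:sep} and let $\psi = \delta_x * f_1$. Then $\psi(xm_0) \neq 0$. Since $x, y \in T$, we have $\psi \in \rad \ell^1(T)$. On the other hand, $\psi$ is supported on the group $H = x\beta G \cap L \subseteq T$. So $\psi^* * \psi$, computed in $\ell^1(H) \subseteq \ell^1(T)$, belongs to the radical and is not quasinilpotent. This contradicts Fact~\ref{fact:rad} (i).
\end{proof}

\begin{remark} \label{rem:supp}
The condition on the support cannot be left out of Theorem~\ref{thm:rad}. Apply Proposition~\ref{prop:class} to $A = \{0, 1\}$, and let $x$ and $x'$ be the characteristic functions of two different singletons. Neither lies in a minimal subflow of $A^G$, so $p_x, p_{x'} \notin K$. The element $f = \delta_{p_x} - \delta_{p_{x'}}$ satisfies $f * \delta_y = 0$ for all $y \in K$, yet $f \notin \rad \ell^1(\beta S)$ by Proposition~\ref{prop:supp}.
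\end{remark}

Both constructions in this section use an exhaustion of $G$ by a sequence of finite sets. For uncountable groups we have therefore proved only the inclusion in Theorem~\ref{thm:nss}.

\begin{question}
Does Theorem~\ref{thm:rad} hold for uncountable $G$?
\end{question}

All the elements of the radical that we have exhibited come from equivalent pairs, and we do not know whether there are others.

\begin{question}
Is $\rad \ell^1(\beta\NN)$ the closed linear span of the differences $\delta_p - \delta_q$, where $p, q \in K(\beta\NN)$ and $p \sim q$?
\end{question}

\end{document}
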